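\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\pol}{\mathrm{pol}}
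\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Lie}{Lie}

\title[Serre's question over non-archimedean fields]{Serre's question on Stein spaces and the cohomology of non-archimedean algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a complete non-archimedean field of characteristic zero. In every dimension at least two, we find a smooth rigid analytic space $X$ over $K$ that is not Stein although $H^q(X,\Omega^p_X)=0$ for all $p\geq 0$ and $q>0$. This answers the non-archimedean form of a question of Serre. We also determine the algebraic groups over $K$ for which the cohomology of the structure sheaf commutes with analytification.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a field $K$ that is complete for a non-trivial non-archimedean absolute value. When $K$ has characteristic zero, this article settles two problems:
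\begin{enumerate}
\item whether the vanishing of higher Hodge cohomology characterizes Stein spaces among smooth rigid analytic spaces; and
\item which algebraic groups have the same algebraic and analytic Hodge cohomology.
\end{enumerate}

\subsection*{Serre's question}
Call a smooth variety or analytic space $X$ \emph{Hodge-acyclic} if $H^q(X,\Omega_X^p)=0$ for all $p\geq 0$ and $q\geq 1$. Stein manifolds are Hodge-acyclic by Cartan's Theorem~B, and in 1953 Serre asked about the converse \cite{Serre}. The converse holds for domains in Stein manifolds \cite{Laufer}, and Peternell studied it for compactifiable surfaces \cite{Peternell}.

The algebraic analogue, with ``affine'' in place of ``Stein'', is false. Mohan Kumar classified the exceptions among surfaces \cite{MohanKumar}. In characteristic zero, the universal vector extension $E(A)$ of an abelian variety $A$ of dimension $g$ is Hodge-acyclic and has only constant regular functions \cite{Coleman,Laumon}. This says nothing about Serre's question, because the complex manifold $E(A)(\C)\cong(\C^\times)^{2g}$ is Stein.

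Kiehl introduced Stein and quasi-Stein spaces over $K$ and proved that coherent sheaves on them have no higher cohomology \cite{Kiehl}. Serre's question therefore makes sense over $K$ word for word. We know of no earlier answer to it.

\begin{maintheorem}\label{MT:serre}
Assume that $K$ has characteristic zero.
\begin{enumerate}
\item\label{MT:serre:group} For every $N\geq 2$, there is a connected algebraic group $G$ of dimension $N$ over $K$ such that $G^\an$ is Hodge-acyclic and not Stein.
\item\label{MT:serre:twist} If $K$ is algebraically closed, then for every $N\geq 4$ there is a smooth, connected and separated rigid space $X$ of dimension $N$, without boundary, that is not Stein and satisfies
\[
H^q(X,\Omega_X^p\otimes L)=0
\]
for all $p\geq 0$, all $q\geq 1$ and all line bundles $L$ on $X$.
\end{enumerate}
In both cases, the analytic functions do not separate points.
\end{maintheorem}

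By the last assertion, these spaces are not quasi-Stein either. The bound $N\geq 2$ is then optimal: an irreducible separated curve is proper or quasi-Stein \cite{LvdP}, and a smooth proper curve has $H^1(\Omega^1)\neq 0$. Part \eqref{MT:serre:twist} has no counterpart for quasi-projective varieties, where every coherent sheaf has a resolution by sums of line bundles.

We make no claim about complex manifolds. Nor do we answer the question when $K$ has positive characteristic; there we only show that no smooth algebraic group is a counterexample (Theorem~\ref{MT:acyclic}).

\subsection*{Analytic cohomology of algebraic groups}
Let $G$ be a smooth algebraic group over $K$. Its cotangent bundle is trivial, so its Hodge cohomology is determined by the cohomology of $\cO$. The quotient $Q=G/G_\ant$ by the largest subgroup $G_\ant$ without non-constant regular functions is affine \cite[III.3.8]{DG}. The group $G$ is \emph{anti-affine} if $G=G_\ant$.

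In characteristic zero, $G_\ant$ is a commutative extension of an abelian variety $A$ by the product of a torus $T$ and a vector group $U$. Let $M$ be the lattice of geometric characters of $T$ and let $A^\vee$ be the dual abelian variety. The extension is classified by maps
\[
c\colon M\to A^\vee(\overline{K})\quad\text{and}\quad U^\vee\to H^1(A,\cO_A),
\]
and both maps are injective \cite[\S2]{Brion09}. We put $W=H^1(A,\cO_A)/U^\vee$. Thus $W=0$ if and only if $G_\ant/T=E(A)$.

Brion proved that $H^*(G,\cO)\cong\cO(Q)\otimes\bigwedge^*W$ \cite{Brion13}. On the analytic side, Maculan proved that every analytic function on an anti-affine group is constant \cite{Maculan}; see \cite{MP} for related results on more general varieties. These results concern only degree zero. We study, in all degrees, the comparison maps
\[
\gamma^q\colon \cO(Q^\an)\otimes_{\cO(Q)}H^q(G,\cO)\to H^q(G^\an,\cO).
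\]

Their behavior is governed by small divisors. Pass to a finite extension of $K$ that splits $T$, so that $c(M)\subseteq A^\vee(K)$. Choose a basis of $M$ and write $\ell(m)$ for the sum of the usual absolute values of the coordinates of $m\in M$. Choose norms on $\Lie A^\vee=H^1(A,\cO_A)$ and on $W$, and write $\bar\lambda\in W$ for the image of $\lambda\in\Lie A^\vee$. The exponential of $A^\vee$ is defined on a small ball in $\Lie A^\vee$. We call $G$ \emph{Diophantine} if there are constants $\varepsilon>0$ and $C>1$ such that
\[
|\bar\lambda|\geq C^{-\ell(m)}\quad\text{whenever } m\neq 0,\ |\lambda|\leq\varepsilon\text{ and }c(m)=\exp(\lambda).
\]
This condition does not depend on the choices. It is empty if $T$ is trivial. If $W=0$, it says that $c(M)$ is discrete.

\begin{maintheorem}\label{MT:comparison}
Let $G$ be an algebraic group over a field $K$ of characteristic zero. Then $\gamma^q$ is bijective for every $q$ if and only if $G$ is Diophantine. If $G$ is anti-affine, then either
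\begin{enumerate}
\item $G$ is Diophantine and $H^q(G^\an,\cO)\cong\bigwedge^qW$ for every $q$; or
\item $G$ is not Diophantine and $H^1(G^\an,\cO)$ is infinite-dimensional and not Hausdorff.
\end{enumerate}
\end{maintheorem}

Vogt and Kazama found a similar dichotomy for complex toroidal groups \cite{Vogt,Kazama}. Theorem~\ref{MT:comparison} leads to a complete list of the groups that can be used in Theorem~\ref{MT:serre}.

\begin{maintheorem}\label{MT:acyclic}
Let $G$ be a smooth algebraic group over $K$. Then $G^\an$ is Hodge-acyclic if and only if
\begin{enumerate}
\item $G$ is affine; or
\item $K$ has characteristic zero, $W=0$, and $c(M)$ is discrete.
\end{enumerate}
\end{maintheorem}

Over $p$-adic fields, the list is shorter than its algebraic counterpart.

\begin{maincorollary}\label{MC:p-adic}
Let $G$ be an algebraic group over a finite extension $K$ of $\Q_p$. Then $G^\an$ is Hodge-acyclic if and only if $G_\ant=E(A)$ for some, possibly zero, abelian variety $A$. There is a Hodge-acyclic algebraic threefold $Y$ over $K$ with $\dim H^1(Y^\an,\cO)=\infty$.
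\end{maincorollary}
\begin{proof}
The points of $A^\vee$ over a finite extension of $K$ form a compact group. Since $c$ is injective, $c(M)$ is discrete only when $M=0$. Theorem~\ref{MT:acyclic} now gives the first claim. For the second, let $A$ be an elliptic curve and let $S$ be the extension of $A$ by $\Gm$ defined by a non-torsion point of $A^\vee(K)$. Then $Y=S\times_AE(A)$ is anti-affine, has $W=0$ and is not Diophantine. Apply Brion's formula and Theorem~\ref{MT:comparison}.
\end{proof}

Our proof of Theorem~\ref{MT:comparison} does not depend on the reduction type of $A$ or on the residue characteristic. As in Laumon's Fourier transform \cite{Laumon}, functions on a vector extension are obtained from the Poincar\'e bundle by substituting derivatives for local coordinates on $A^\vee$. Over $K$, a derivative has small norm on a large disc. Germs of functions at the origin therefore act on entire functions, which is the pairing behind the Cartier duality of \cite{RC}. We make this substitution uniformly over all weights of $T$, using the estimates of Appendix~\ref{A:poincare}.

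\section{Cohomology of anti-affine groups}\label{S:anti-affine}
Throughout this section, $K$ has characteristic zero and $H$ is an anti-affine group whose torus $T$ is split. We keep the notation $A$, $U$, $M$, $c$ and $W$, and put $g=\dim A$ and $n=\dim U$. We will prove the following result. The topology in its last part is induced by the \v{C}ech complex described below.

\begin{theorem}\label{T:anti-affine}
The following hold.
\begin{enumerate}
\item\label{T:anti-affine:alg} $H^q(H,\cO)\cong\bigwedge^qW$. The map $H^q(H,\cO)\to H^q(H^\an,\cO)$ is injective for every $q$ and bijective for $q=0$.
\item\label{T:anti-affine:dioph} If $H$ is Diophantine, then $\cO(Z)\otimes_KH^q(H,\cO)\to H^q(Z\times H^\an,\cO)$ is bijective for every affinoid space $Z$ and every $q$.
\item\label{T:anti-affine:wild} If $H$ is not Diophantine, then $H^1(H^\an,\cO)$ is infinite-dimensional and not Hausdorff.
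\end{enumerate}
\end{theorem}

Part \eqref{T:anti-affine:alg} contains the theorems of Brion and Maculan quoted above, for the group $H$. They come out of the same calculation as the other two parts.

Let $\pi\colon H\to A$ be the projection. Choose a finite ordered affinoid covering $(Y_a)$ of $A^\an$ on which this torsor is trivial. For a tuple $\sigma$ of indices, let $Y_\sigma$ be the corresponding intersection. The spaces $\pi^{-1}(Y_\sigma)\cong Y_\sigma\times T^\an\times U^\an$ are quasi-Stein. By Kiehl's theorem, the ordered \v{C}ech complex $\cC^\bullet$ of $\cO$ for the covering $(\pi^{-1}Y_a)$ computes $H^*(H^\an,\cO)$.

We now make $\cC^\bullet$ explicit. Write $C^\bullet(L)$ for the ordered \v{C}ech complex of a line bundle $L$ on $A^\an$. Choose cocycles $\xi^1,\dots,\xi^g\in C^1(\cO)$ representing a basis of $H^1(A,\cO_A)$, such that $\xi'=(\xi^1,\dots,\xi^n)$ defines the $U$-torsor $H/T\to A$. This torsor then has fiber coordinates $t_a$ over $Y_a$, with $t_b=t_a+\xi'_{ab}$. We identify $H^1(A,\cO_A)$ with $K^g$ and use maximum norms, so that $\bar\lambda=(\lambda_{n+1},\dots,\lambda_g)$.

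Let $L$ be a normed line bundle on $A^\an$, in the sense of Appendix~\ref{A:poincare}, and give $C^\bullet(L)$ the supremum norm. Let $C^\bullet(L)\{t\}$ be the space of power series $f=\sum_\alpha f_\alpha t^\alpha$ in $n$ variables, with $f_\alpha\in C^\bullet(L)$, such that
\[
\|f\|_r=\sup_\alpha\|f_\alpha\|\,r^{|\alpha|}<\infty\quad\text{for all } r>0.
\]
This is the \v{C}ech complex of the pull-back of $L$ to $(H/T)^\an$, where a section over $Y_{a_0\dots a_q}$ is written in the coordinate $t_{a_0}$. Its differential is $d+\delta$, where $d$ is the differential of $C^\bullet(L)$ and
\[
(\delta f)_{a_0\dots a_{q+1}}(t)=f_{a_1\dots a_{q+1}}(t+\xi'_{a_0a_1})-f_{a_1\dots a_{q+1}}(t).
\]
Write $\partial_i=\partial/\partial t_i$ for $i\leq n$, and put $\partial_i=0$ for $n<i\leq g$. The operator $\partial^\alpha/\alpha!$ has norm at most $r^{-|\alpha|}$ for $\|\cdot\|_r$. Hence, by Taylor's formula,
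\begin{equation}\label{E:delta}
\|\delta f\|_r\leq r^{-1}\|\xi'\|\,\|f\|_r\quad\text{for } r\geq\|\xi'\|.
\end{equation}
This bound does not involve $L$. Note also that $\delta$ lowers the degree of polynomials.

Let $L_m$ be the line bundle on $A$ of functions of weight $m$ on $H/U$; its class is $c(m)$. Choose norms on these bundles when $m$ is a basis vector of $M$, and give every $L_m$ the resulting tensor product norm. Expanding in Laurent series along $T$, we find that $\cC^\bullet$ is the Fr\'echet space of families $f=(f_m)_{m\in M}$, with $f_m\in C^\bullet(L_m)\{t\}$, such that
\begin{equation}\label{E:seminorms}
\|f\|_{r,R}=\sup_m\|f_m\|_r\,R^{\ell(m)}<\infty\quad\text{for all } r,R\geq 1.
\end{equation}
Let $\cC^\bullet_\pol$ be the subcomplex of finite families of polynomials. The sheaf $\pi_*\cO_H$ is the union of the coherent subsheaves obtained by bounding the weight and the degree in $t$. By GAGA on $A$, the complex $\cC^\bullet_\pol$ computes $H^*(H,\cO)$, and its inclusion in $\cC^\bullet$ induces the comparison map.

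We will replace $\cC^\bullet$ with a Koszul complex. Let $B$ be the polydisc of radius $\rho$ provided by Proposition~\ref{P:poincare}. Let $M_0\subseteq M$ be the set of $m$ such that $c(m)=\exp(\lambda(m))$ for some, necessarily unique, $\lambda(m)\in B(K)$. Since $c$ is injective, $\lambda(m)\neq 0$ for $m\neq 0$. For $\lambda\in K^g$, put
\[
\cK^\bullet_\lambda=\textstyle\bigwedge^\bullet K^g\otimes_K\cO(U^\an),\quad\text{with differential }\sum_{i=1}^ge_i\wedge(\lambda_i+\partial_i).
\]
Let $\cK^\bullet$ be the complex of families $(f_m)_{m\in M_0}$, with $f_m\in\cK^\bullet_{\lambda(m)}$, that satisfy \eqref{E:seminorms}. Define $\cK^\bullet_\pol$ as before.

We call a family of linear maps $(u_m)$, acting weight by weight, \emph{moderate} if each $u_m$ preserves polynomials and there are constants $C$ and $r_0$ such that
\[
\|u_mf\|_r\leq C^{\ell(m)+1}\|f\|_r\quad\text{for all $m$, all $f$ and all } r\geq r_0.
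\]
A moderate family is continuous for the seminorms \eqref{E:seminorms}.

\begin{lemma}\label{L:reduction}
There is a homotopy equivalence between $\cC^\bullet$ and $\cK^\bullet$ in which all maps and homotopies are moderate. In particular, it restricts to a homotopy equivalence between $\cC^\bullet_\pol$ and $\cK^\bullet_\pol$.
\end{lemma}
\begin{proof}
Let $\cP$ be the normed Poincar\'e bundle. An isomorphism of line bundles commutes with $d$ and $\delta$. By Proposition~\ref{P:poincare}\eqref{P:poincare:tensor}, we may therefore replace $L_m$ with $\cP_{c(m)}$ for every $m$. We will then obtain bounds that are independent of $m$.

Suppose first that $m\notin M_0$. By Proposition~\ref{P:poincare}\eqref{P:poincare:far}, the complex $C^\bullet(\cP_{c(m)})$ has a contraction $h$ whose norm is bounded independently of $m$. Let $h$ act on power series coefficientwise, and put
\[
\theta=(d+\delta)h+h(d+\delta)=1+\delta h+h\delta.
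\]
Then $\theta$ commutes with $d+\delta$. By \eqref{E:delta}, there is an $r_0$, independent of $m$, such that $\theta-1$ has norm at most $1/2$ for every $r\geq r_0$. The geometric series gives an inverse of $\theta$ of norm at most $1$ for these $r$. The series terminates on polynomials, since $\delta$ lowers degrees. Thus $h\theta^{-1}$ is a contraction of $C^\bullet(\cP_{c(m)})\{t\}$, and these contractions form a moderate family.

Now suppose that $m\in M_0$ and put $\lambda=\lambda(m)$. For $r\geq\max(\rho^{-1},\|\xi'\|)$, let $E_r$ be the completion of $K[t]$ for $\|\cdot\|_r$. The commuting operators $\lambda_i+\partial_i$ have norm at most $\rho$ on $E_r$. Letting the coordinate $x_i$ of $B$ act by $\lambda_i+\partial_i$ thus makes $E_r$ a Banach $\cO(B)$-module, with $\|\varphi f\|_r\leq\|\varphi\|\,\|f\|_r$.

Let $\cL$ be the line bundle on $A^\an\times B$ with transition functions $\exp(\sum_ix_i\xi^i_{ab})$. By Proposition~\ref{P:poincare}\eqref{P:poincare:exp}, its fiber at $\lambda$ is $\cP_{c(m)}$. Its trivializations identify $C^q(\cP_{c(m)})$ with $\bigoplus_\sigma\cO(Y_\sigma)$, changing norms by a factor that is bounded independently of $\lambda$. On $\cO(Y_{ab})\ctensor_KE_r$, Taylor's formula gives
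\[
\exp\Bigl(\sum_i(\lambda_i+\partial_i)\xi^i_{ab}\Bigr)f(t)=\exp\Bigl(\sum_i\lambda_i\xi^i_{ab}\Bigr)f(t+\xi'_{ab}).
\]
Consequently, $C^\bullet(\cL)\ctensor_{\cO(B)}E_r$ is the completion of $C^\bullet(\cP_{c(m)})\{t\}$ for $\|\cdot\|_r$, with differential $d+\delta$.

By Proposition~\ref{P:poincare}\eqref{P:poincare:koszul}, there is a continuous $\cO(B)$-linear homotopy equivalence between $C^\bullet(\cL)$ and the Koszul complex of $x_1,\dots,x_g$. Apply $-\ctensor_{\cO(B)}E_r$ to it. We obtain a homotopy equivalence with the completion of $\cK^\bullet_\lambda$, and the norms of all the maps involved are bounded independently of $\lambda$ and $r$. The inclusions $E_{r'}\subseteq E_r$, for $r'\geq r$, are $\cO(B)$-linear, so we may intersect over all $r$. Finally, the polynomials of degree at most $j$ form a finite-dimensional $\cO(B)$-submodule of $E_r$. Hence all the maps preserve polynomials.
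\end{proof}

Write $\cK^\bullet=\cK^\bullet_0\oplus\cK^\bullet_*$, where $\cK^\bullet_*$ consists of the families supported on $M_0\setminus\{0\}$.

\begin{lemma}\label{L:koszul}
The following hold.
\begin{enumerate}
\item\label{L:koszul:zero} $\cK^\bullet_0$ is homotopy equivalent to $\bigwedge^\bullet W$, with zero differential, by continuous maps and homotopies that preserve polynomials.
\item\label{L:koszul:each} If $\lambda\neq 0$, then $\cK^\bullet_\lambda$ and its subcomplex of polynomials are exact.
\item\label{L:koszul:dioph} If $H$ is Diophantine, then $\cK^\bullet_*$ has a continuous contraction.
\item\label{L:koszul:converse} If the differential $D\colon\cK^0_*\to\cK^1_*$ has closed image, then $H$ is Diophantine.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{L:koszul:zero}, the complex $\cK^\bullet_0$ is the tensor product of $\bigwedge^\bullet W$ with the de Rham complex of entire forms on $U^\an$. The usual homotopy of the Poincar\'e lemma contracts a form of total degree $j>0$ with the Euler vector field and divides by $j$. Since $K$ has characteristic zero, there is a constant $\kappa$ such that
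\begin{equation}\label{E:integers}
|j|^{-1}\leq j^\kappa\quad\text{for every integer } j\geq 1.
\end{equation}
The homotopy is therefore continuous on entire forms.

For \eqref{L:koszul:each}, let $\iota_i$ denote contraction with the $i$th coordinate form on $K^g$. Its anticommutator with the differential is $\lambda_i+\partial_i$. Suppose that $\lambda_i\neq 0$. For $r>|\lambda_i|^{-1}$, the geometric series gives an inverse of $\lambda_i+\partial_i$ of norm $|\lambda_i|^{-1}$. If $i>n$, this holds for every $r$. Thus
\begin{equation}\label{E:contraction}
(\lambda_i+\partial_i)^{-1}\iota_i
\end{equation}
is a contraction of $\cK^\bullet_\lambda$ that preserves polynomials.

For \eqref{L:koszul:dioph}, let $\varepsilon$ and $C$ be as in the definition of a Diophantine group. Let $m\in M_0\setminus\{0\}$ and $\lambda=\lambda(m)$. If $|\lambda|>\varepsilon$, choose $i$ with $|\lambda_i|>\varepsilon$; then \eqref{E:contraction} has norm at most $\varepsilon^{-1}$ for all $r\geq\varepsilon^{-1}$. If $|\lambda|\leq\varepsilon$, choose $i>n$ with $|\lambda_i|\geq C^{-\ell(m)}$; then \eqref{E:contraction} has norm at most $C^{\ell(m)}$ for all $r$. These contractions form a moderate family.

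For \eqref{L:koszul:converse}, the map $D$ is injective by \eqref{L:koszul:each}. By the open mapping theorem for Fr\'echet spaces \cite[\S8]{Schneider}, there are $C_0,r,R\geq 1$ such that
\begin{equation}\label{E:open}
\|f\|_{1,1}\leq C_0\|Df\|_{r,R}\quad\text{for all } f\in\cK^0_*.
\end{equation}
Choose $\varepsilon\leq\rho$ so small that, for $|\lambda|\leq\varepsilon$, the series $\exp(-\sum_{i\leq n}\lambda_it_i)$ converges for $\|\cdot\|_r$ and has norm $1$. Let $m\in M_0\setminus\{0\}$ be such that $\lambda=\lambda(m)$ has norm at most $\varepsilon$. Let $f_j$ be the Taylor polynomial of degree $j$ of this series, placed in weight $m$. Then $\|f_j\|_1=\|f_j\|_r=1$. For $i\leq n$, we have $\|(\lambda_i+\partial_i)f_j\|_r\to 0$ as $j\to\infty$. Applying \eqref{E:open} to $f_j$ and passing to the limit gives
\[
1\leq C_0\,|\bar\lambda|\,R^{\ell(m)}.
\]
Since $\ell(m)\geq 1$, we get $|\bar\lambda|\geq(C_0R)^{-\ell(m)}$, as required.
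\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:anti-affine}]
By Lemma~\ref{L:reduction}, we may work with the inclusion $\cK^\bullet_\pol\subseteq\cK^\bullet$. Part \eqref{T:anti-affine:alg} then follows from Lemma~\ref{L:koszul}\eqref{L:koszul:zero}--\eqref{L:koszul:each}.

If $H$ is Diophantine, then Lemma~\ref{L:koszul}\eqref{L:koszul:dioph} shows that $\cC^\bullet$ is continuously homotopy equivalent to the finite-dimensional complex $H^*(H,\cO)$, compatibly with the comparison map. The cohomology of $Z\times H^\an$ is computed by $\cO(Z)\ctensor_K\cC^\bullet$, and completed tensor products preserve continuous homotopy equivalences. This proves \eqref{T:anti-affine:dioph}.

If $H$ is not Diophantine, then $H^1(\cK^\bullet_*)$ is not Hausdorff by Lemma~\ref{L:koszul}\eqref{L:koszul:converse}. It is a topological direct summand of $H^1(H^\an,\cO)$. By the open mapping theorem, a continuous map of Fr\'echet spaces with finite-dimensional cokernel has closed image. This proves \eqref{T:anti-affine:wild}.
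\end{proof}

\begin{remark}
Both alternatives occur for semi-abelian varieties over $\Q_p$. If $U=0$ and $T=\Gm$, then $\lambda$ is an injective homomorphism on the cyclic group $M_0$, so $H$ is Diophantine by \eqref{E:integers}. On the other hand, let $T=\Gm^2$ and let $c$ send the basis vectors to $\exp(\lambda)$ and $\exp(\alpha\lambda)$. Here $\lambda\neq 0$ is small and $\alpha=\sum_jp^{k_j}$, with $k_{j+1}\geq jp^{k_j}$. The number $\alpha$ is irrational, so $c$ is injective. If $a_j$ denotes the $j$th partial sum, then the weights $(a_j,-1)$ violate the Diophantine condition.
\end{remark}

\section{Algebraic groups and Hodge-acyclicity}\label{S:groups}
Here we pass from anti-affine groups to arbitrary algebraic groups, and prove Theorems~\ref{MT:comparison} and~\ref{MT:acyclic} and the first part of Theorem~\ref{MT:serre}. Let $G$ be a smooth algebraic group, let $H=G_\ant$, and let $f\colon G\to Q$ be the quotient map.

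All the assertions can be checked after a finite extension of $K$. We may thus assume that the torus of $H$ is split and that every component of $G$ has a rational point. The components are then isomorphic to each other, compatibly with $f$, so we may also assume that $G$ is connected.

\begin{lemma}\label{L:restriction}
There is a finite resolution $F_\bullet$ of the residue field of the identity of $Q$ by finite projective $\cO(Q)$-modules, and a spectral sequence
\[
E_1^{-j,q}=F_j\otimes_{\cO(Q)}H^q(G^\an,\cO)\Rightarrow H^{q-j}(H^\an,\cO).
\]
In particular, if $G^\an$ is Hodge-acyclic, then so is $H^\an$.
\end{lemma}
\begin{proof}
The resolution exists since $Q$ is smooth and affine. Since $f$ is flat and analytification is exact, $(f^*F_\bullet)^\an$ is a resolution of $\cO_{H^\an}$. Take its hypercohomology spectral sequence and use that each $F_j$ is a direct summand of a finite free module. If $E_1^{-j,q}=0$ for $q>0$, then the abutment vanishes in positive degrees.
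\end{proof}

\begin{lemma}\label{L:torsor}
If $K$ has characteristic zero, then there is a finite \'etale surjection $Q'\to Q$ such that the $H$-torsor $f'\colon G'=G\times_QQ'\to Q'$ is Zariski-locally trivial. Moreover, $H^q(G,\cO)$ is a projective $\cO(Q)$-module of rank $\binom{\dim W}{q}$.
\end{lemma}
\begin{proof}
Let $G_\aff$ be the largest connected affine subgroup of $G$. By the Rosenlicht decomposition \cite[Prop.~3.1]{Brion09}, we have $G=G_\aff H$, the subgroup $H$ is central, and $G_\aff\cap H$ contains $T\times U$ with finite quotient. Put $Q'=G_\aff/(T\times U)$. Then $Q'\to Q$ is an isogeny, and $f'$ is induced from the $(T\times U)$-torsor $G_\aff\to Q'$. That torsor is Zariski-locally trivial because $T$ is split. The last assertion follows from flat base change and Theorem~\ref{T:anti-affine}\eqref{T:anti-affine:alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:comparison}]
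The statements about anti-affine groups are contained in Theorem~\ref{T:anti-affine}.

Suppose that $G$ is Diophantine, and let $f'$ be as in Lemma~\ref{L:torsor}. Apply Theorem~\ref{T:anti-affine}\eqref{T:anti-affine:dioph} to the affinoids of $Q'^{\an}$ that lie in a Zariski open subset over which $f'$ is trivial. We find that the natural map
\[
(R^qf'_*\cO_{G'})^\an\to R^qf'^{\an}_*\cO_{G'^{\an}}
\]
is an isomorphism of vector bundles. Since $Q'^{\an}$ is Stein, the Leray spectral sequence gives
\[
\cO(Q'^{\an})\otimes_{\cO(Q')}H^q(G',\cO)\cong H^q(G'^{\an},\cO).
\]
We have $\cO(Q'^{\an})=\cO(Q^\an)\otimes_{\cO(Q)}\cO(Q')$. The trace of $Q'\to Q$, divided by the degree, thus exhibits $\gamma^q$ as a direct summand of this isomorphism. Hence $\gamma^q$ is bijective.

Conversely, suppose that every $\gamma^q$ is bijective. Since $Q^\an$ is Stein, the complex $F_\bullet\otimes_{\cO(Q)}\cO(Q^\an)$ is a resolution of $K$. The modules $H^q(G,\cO)$ are finite projective, so the $E_2$-page of the spectral sequence of Lemma~\ref{L:restriction} is finite-dimensional. Hence $H^1(H^\an,\cO)$ is finite-dimensional, and $G$ is Diophantine by Theorem~\ref{T:anti-affine}\eqref{T:anti-affine:wild}.
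\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:acyclic}]
If $G$ is affine, then $G^\an$ is Stein. If $K$ has characteristic zero, $W=0$ and $c(M)$ is discrete, then $G$ is Diophantine. In this case $H^q(G^\an,\cO)=0$ for $q>0$ by Theorem~\ref{MT:comparison} and Lemma~\ref{L:torsor}. Since $\Omega^1_G$ is trivial, both conditions are sufficient.

Suppose now that $G^\an$ is Hodge-acyclic. Then $H^1(H^\an,\cO)=0$ by Lemma~\ref{L:restriction}. In characteristic zero, Theorem~\ref{T:anti-affine} shows that $W=0$ and that $H$ is Diophantine, so $c(M)$ is discrete.

In positive characteristic, $H$ is an extension of an abelian variety $A$ by a torus \cite[Prop.~2.2]{Brion09}. Form the \v{C}ech complex of $H^\an$ as in Section~\ref{S:anti-affine}. Its part of weight zero is a direct summand, and it is the \v{C}ech complex of $\cO_{A^\an}$. Thus $H^1(A,\cO_A)=0$, so $A=0$. Then $H$ is both affine and anti-affine, hence trivial, and $G$ is affine.
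\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:serre}\eqref{MT:serre:group}]
Let $A$ be an elliptic curve over $K$ and put $G=E(A)\times\Ga^{N-2}$. Here $M=0$ and $W=0$, so $G^\an$ is Hodge-acyclic by Theorem~\ref{MT:acyclic}. Every analytic function is constant on the surface $E(A)^\an$ by Theorem~\ref{T:anti-affine}\eqref{T:anti-affine:alg}. On a Stein space, functions separate rational points, because the ideal sheaf of two such points has no $H^1$. Hence $G^\an$ is not Stein.
\end{proof}

\begin{remark}
Non-trivial tori do occur in Theorem~\ref{MT:acyclic}. Let $K=\C(\!(u)\!)$ and let $G$ be the base change of a complex algebraic group. Then $c(M)$ lies in the discrete subgroup $A^\vee(\C)$ of $A^\vee(K)$. Hence $G$ is Diophantine, and $G^\an$ is Hodge-acyclic exactly when $W=0$.
\end{remark}

\section{Twists by line bundles}\label{S:twists}
It remains to prove the second part of Theorem~\ref{MT:serre}. We replace the abelian variety with an analytic torus whose N\'eron--Severi group is zero. In this section, $K$ is algebraically closed of characteristic zero and $N\geq 4$. Fix $\varpi\in K$ with $0<|\varpi|<1$, and put
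\[
\widetilde X=(\Gm^2\times\Aff^2\times\Aff^{N-4})^\an,\quad\text{with coordinates }(z,t,s).
\]
The first lemma is standard for tori; we include the argument.

\begin{lemma}\label{L:picard}
Every unit on $\widetilde X$ has the form $az^m$, with $a\in K^\times$ and $m\in\Z^2$. Every line bundle on $\widetilde X$ is trivial.
\end{lemma}
\begin{proof}
For $j\geq 1$, let $Z_j$ be the affinoid on which the coordinates $z_i^{\pm1}$, $t_i$ and $s_i$ have absolute value at most $|\varpi|^{-j}$. It is a product of closed annuli and closed discs. Line bundles on such a product are trivial \cite[\S3]{vdP}. A unit on it has a dominant monomial, so it has the form $az^m(1+h)$, where $h$ has no constant term and $\sup_{Z_j}|h|<1$. Comparing monomials gives
\begin{equation}\label{E:small}
\sup_{Z_i}|h|\leq|\varpi|^{j-i}\quad\text{for } i\leq j.
\end{equation}
Letting $j\to\infty$ proves the claim about units.

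Given a line bundle, choose a generator $v_j$ on each $Z_j$. After multiplying them successively by monomials, we have $v_{j+1}=(1+h_j)v_j$ on $Z_j$, with $h_j$ as above. By \eqref{E:small}, the sequence $(v_j)$ converges on every $Z_i$ to a generator.
\end{proof}

The group of elements of $K$ of absolute value $1$ is uncountable and has countable torsion. Choose multiplicatively independent elements $u_1,\dots,u_4$ in it. Put
\[
q_1=(\varpi u_1,u_2),\quad q_2=(u_3,\varpi u_4)\in\Gm^2(K).
\]
The four coordinates of $q_1$ and $q_2$ are multiplicatively independent. For $m\in\Z^2$, the value $q_i^m$ of $z^m$ at $q_i$ has absolute value $|\varpi|^{m_i}$. Let $\Z^2$ act on $\widetilde X$ through the commuting automorphisms
\[
\sigma_i(z,t,s)=(q_iz,\,t+e_i,\,s),\qquad i=1,2.
\]
The points $q_1$ and $q_2$ generate a lattice in $\Gm^2$. The quotient $X=\widetilde X/\Z^2$ is thus a bundle of affine spaces over a proper analytic torus of dimension two. In particular, it is smooth, connected, separated and without boundary. The invariant forms $dz_i/z_i$, $dt_i$ and $ds_i$ trivialize $\Omega^1_X$.

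\begin{proof}[Proof of Theorem~\ref{MT:serre}\eqref{MT:serre:twist}]
Let $L$ be a line bundle on $X$. By Lemma~\ref{L:picard}, its pull-back to $\widetilde X$ is trivial, and the generators of $\Z^2$ act on sections by
\[
f\mapsto\chi_i\,z^{m(i)}\,\sigma_i^*f,\qquad\chi_i\in K^\times,\quad m(i)\in\Z^2.
\]
These two operators commute, so $q_1^{m(2)}=q_2^{m(1)}$. Multiplicative independence forces $m(1)=m(2)=0$.

Since $\widetilde X$ is Stein, the Cartan--Leray spectral sequence shows that $H^*(X,L)$ is the cohomology of the Koszul complex of the two operators $\chi_i\sigma_i^*-1$ on $\cO(\widetilde X)$. Expand functions in Laurent series in $z$. Then $\cO(\widetilde X)$ is described as in \eqref{E:seminorms}, with coefficients that are entire in $(t,s)$. On the coefficient of $z^m$, the operators are
\[
a_i(m)\tau_i-1,\quad\text{where } a_i(m)=\chi_iq_i^m
\]
and $\tau_i$ is translation by $1$ in $t_i$. For $r\geq 1$, the operator $\tau_i$ is an isometry for $\|\cdot\|_r$, and $\tau_i-1$ has norm at most $r^{-1}$.

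If $|a_i(m)|\neq 1$ for some $i$, then $a_i(m)\tau_i-1$ has an inverse of norm at most $1$ for every $r\geq 1$. As in \eqref{E:contraction}, these inverses define a continuous contraction on the direct summand formed by all such weights $m$. Since $|a_i(m)|=|\chi_i|\,|\varpi|^{m_i}$, at most one weight remains. Suppose that $m$ is such a weight.

If $a=a_i(m)\neq 1$ for some $i$, then $a\tau_i-1=(a-1)+a(\tau_i-1)$ is invertible for all $r>|a-1|^{-1}$. It is therefore invertible on entire functions, and the weight $m$ contributes no cohomology.

Otherwise, the operators are $\tau_i-1=\partial_iw_i$, where $w_i=\sum_{j\geq 0}\partial_i^j/(j+1)!$. By \eqref{E:integers}, the operator $w_i-1$ has norm less than $1$ for all large $r$. So the $w_i$ are invertible on entire functions, and they commute with each other and with the $\partial_i$. The Koszul complex of weight $m$ is then isomorphic to the de Rham complex of entire forms in the variables $t$, with parameters $s$. As in Lemma~\ref{L:koszul}\eqref{L:koszul:zero}, its cohomology is the space of entire functions of $s$, in degree zero.

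In every case $H^q(X,L)=0$ for $q>0$. Since $\Omega^p_X$ is trivial, the same holds for $\Omega^p_X\otimes L$. For $L=\cO_X$, the remaining weight is $m=0$, so every analytic function on $X$ is a function of $s$ alone. These functions do not separate points, and $X$ is not Stein.
\end{proof}

\appendix
\section{Uniform estimates for the Poincar\'e bundle}\label{A:poincare}
This appendix gives a form with norms of Mumford's calculation of the cohomology of the Poincar\'e bundle. Let $K$ have characteristic zero, let $A$ be an abelian variety of dimension $g$ over $K$, and let $\cP$ be the Poincar\'e bundle on $A\times A^\vee$. The result we start from \cite[\S13]{Mumford} is that the sheaf $R^q\mathrm{pr}_{2*}\cP$ is zero for $q\neq g$ and is the residue field at the origin for $q=g$. By GAGA for proper schemes over an affinoid algebra \cite{Kopf}, the same holds analytically over every affinoid subdomain of $(A^\vee)^\an$.

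A \emph{norm} on a line bundle over a reduced, separated and quasi-compact rigid space is a choice of norm on each fiber such that every generator over an affinoid has norm bounded above and away from zero. Norms exist, and they induce norms on pull-backs, duals and tensor products. Over an affinoid, the supremum norm defines the Banach topology on sections. An isomorphism of normed line bundles has \emph{distortion} at most $C$ if it and its inverse have norm at most $C$ on every fiber. By quasi-compactness, every isomorphism has finite distortion.

Fix a norm on $\cP$, and give $\cP_y$ the induced norm for $y\in A^\vee(K)$. Fix a finite ordered affinoid covering $(Y_a)$ of $A^\an$. For an affinoid $Z$ and a line bundle $L$ on $A^\an\times Z$, let $C^\bullet(L)$ be the ordered \v{C}ech complex for the covering $(Y_a\times Z)$. Let $\xi^1,\dots,\xi^g$ be cocycles representing a basis of $H^1(A,\cO_A)=\Lie A^\vee$.

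\begin{proposition}\label{P:poincare}
Let $\rho\in|K^\times|$ be sufficiently small, and let $B$ be the closed polydisc of radius $\rho$ with coordinates $x_1,\dots,x_g$. Let $\cL$ be the line bundle on $A^\an\times B$ with transition functions $\exp(\sum_ix_i\xi^i_{ab})$.
\begin{enumerate}
\item\label{P:poincare:exp} The exponential identifies $B$ with an affinoid neighborhood of the origin of $(A^\vee)^\an$, and $\cL\cong(1\times\exp)^*\cP$.
\item\label{P:poincare:koszul} The complex $C^\bullet(\cL)$ is homotopy equivalent to the Koszul complex
\[
\textstyle\bigl(\bigwedge^\bullet K^g\otimes_K\cO(B),\ \sum_ie_i\wedge x_i\bigr),
\]
by continuous $\cO(B)$-linear maps and homotopies.
\item\label{P:poincare:far} There is a constant $C$ such that $C^\bullet(\cP_y)$ has a contraction of norm at most $C$ for every $y\in A^\vee(K)$ outside $\exp(B)$.
\item\label{P:poincare:tensor} Let $L_1,\dots,L_k$ be normed line bundles on $A^\an$, with classes $y_1,\dots,y_k$ in $A^\vee(K)$. There is a constant $C$ such that, for every $m\in\Z^k$, there is an isomorphism $\bigotimes_iL_i^{\otimes m_i}\cong\cP_{\sum m_iy_i}$ of distortion at most $C^{\ell(m)+1}$.
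\end{enumerate}
\end{proposition}

We need a standard splitting lemma. Let $R$ be an affinoid algebra. Call a Banach $R$-module \emph{projective} if it is a topological direct summand of the module $c_0(R)$ of sequences that tend to zero.

\begin{lemma}\label{L:split}
A bounded exact complex of projective Banach $R$-modules has a continuous $R$-linear contraction. A continuous quasi-isomorphism between bounded complexes of projective Banach $R$-modules is a continuous homotopy equivalence.
\end{lemma}
\begin{proof}
By the open mapping theorem, a bounded sequence lifts to a bounded sequence along any continuous surjection of Banach modules. Hence continuous maps from $c_0(R)$, and from its direct summands, lift along such surjections. The last non-zero differential of the complex is therefore split, and its kernel is projective. The first assertion follows by induction on the length. For the second, apply the first to the cone.
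\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:poincare}]
The Banach spaces $\cO(Y_\sigma)$ are of countable type, so they are finite-dimensional or isomorphic to $c_0(K)$ \cite[\S10]{Schneider}. A line bundle on the affinoid $Y_\sigma\times Z$ is a direct summand of a trivial bundle of finite rank. It follows that $C^\bullet(L)$ is a bounded complex of projective Banach $\cO(Z)$-modules, for every line bundle $L$ on $A^\an\times Z$.

For \eqref{P:poincare:exp}, take $\rho$ so small that the transition functions converge. By GAGA, the bundle $\cL$ comes from a line bundle on $A\times\operatorname{Spec}\cO(B)$. It is trivial over the origin and $B$ is connected, so it is classified by a morphism $e\colon B\to(A^\vee)^\an$. The transition functions are multiplicative in $x$, so $e$ is a homomorphism. Its differential at the origin is the identification $K^g=H^1(A,\cO_A)=\Lie A^\vee$. Thus $e$ is the exponential, and it is an open immersion once $\rho$ is small. The bundles $\cL$ and $(1\times e)^*\cP$ differ by the pull-back of a line bundle on $B$, and that bundle is trivial.

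For \eqref{P:poincare:koszul}, Mumford's calculation and \eqref{P:poincare:exp} show that the only cohomology of $C^\bullet(\cL)$ is $\cO(B)/(x_1,\dots,x_g)$, in degree $g$. The Koszul complex is a bounded complex of finite free modules with the same cohomology. It therefore admits a quasi-isomorphism to $C^\bullet(\cL)$, which is automatically continuous. Apply Lemma~\ref{L:split}.

For \eqref{P:poincare:far}, the Berkovich space of $A^\vee$ is compact, and $\exp(B)$ is a neighborhood of the origin in it. Every other point has a strictly affinoid neighborhood that avoids the origin. Hence the complement of $\exp(B)$ is covered by finitely many affinoids $Z$ that avoid the origin, and it suffices to treat the points $y$ in one of them.

The complex $C^\bullet(\cP|_{A^\an\times Z})$ is exact, so it has a bounded $\cO(Z)$-linear contraction $h$ by Lemma~\ref{L:split}. For $y\in Z(K)$, this induces a contraction $h_y$ of $C^\bullet(\cP_y)$. Write $\cP|_{Y_\sigma\times Z}$ as a direct summand of a trivial bundle. Given a section over $Y_\sigma\times\{y\}$, extend its components constantly along $Z$ and project back to $\cP$. This extends the section and increases its norm by a factor that is bounded independently of $y$. The norms of the maps $h_y$ are thus bounded.

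For \eqref{P:poincare:tensor}, fix an isomorphism on $A\times A^\vee\times A^\vee$ that restricts to $\cP_y\otimes\cP_{y'}\cong\cP_{y+y'}$ over each pair $(y,y')$. Also fix isomorphisms $\cO\cong\cP_0$ and $L_i^{\otimes\pm1}\cong\cP_{\pm y_i}$. Let $C_1\geq 1$ bound the distortions of these finitely many isomorphisms. Adding one tensor factor $L_i^{\otimes\pm1}$ multiplies the distortion by at most $C_1^2$. By induction on $\ell(m)$, the constant $C=C_1^2$ has the required property.
\end{proof}

\end{document}
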